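\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\BP}{\operatorname{BP}}
\newcommand{\bt}{\mathbf t}
\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}

\title[Sublinear attribute network models]{Sublinear attribute network models:\\ local limits and persistent oscillations}
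\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study growing random trees whose vertices carry independent attributes from a finite set. A new vertex picks its parent with probability proportional to an attribute kernel times the degree raised to a power $\gamma$. For $\gamma\in\{0,1\}$, Antunes, Banerjee, Bhamidi and Pipiras identified the local weak limit as a randomly stopped multi-type branching process. For $0<\gamma<1$, recent work of Ben-Hamou, Broutin and Cazaux gives convergence of the degree distribution for two attributes and small $\gamma$.

We prove almost sure local convergence for any number of attributes and any positive kernel when $\gamma\le 3/4$, and for every $\gamma$ when no attribute is too rare. For all parameters, convergence has positive probability. We then show that almost sure convergence is false in general. For each $\gamma$ close to one there is a model with nine attributes in which, with positive probability, the degree distribution oscillates forever. This model has no local weak limit.
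\end{abstract}

\maketitle

\section{Introduction}

Networks with vertex attributes are used to study how homophily and popularity bias together affect the position of minorities; see for example \cite{Kar}. The usual models grow by preferential attachment, modulated by a kernel on the attributes. Degrees, PageRank scores and the output of walk-based sampling can all be read from the local weak limit of the network. The first question about such a model is therefore whether this limit exists and what it is. We take up this question for attachment that is sublinear in the degree, in the framework of Antunes, Banerjee, Bhamidi and Pipiras \cite{ABBP}.

\begin{defn}[Model class $\mathscr P$]\label{def:P}
Fix $\gamma\in(0,1)$ and put $f(k)=k^\gamma$. Let $\pi$ be a probability vector on $[K]=\{1,\dots,K\}$ and $\kappa$ a $K\times K$ matrix, both with strictly positive entries. Start from any finite rooted tree whose vertices have attributes $a(v)\in[K]$. Write $\cG_n$ for the tree when it has $n$ vertices, and $\deg(v)$ for one plus the number of children of $v$. Given $\cG_n$, the next vertex has attribute $b$ with probability $\pi_b$. Given also $b$, it becomes a child of $v$ with probability
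\[
\frac{\kappa(a(v),b)f(\deg v)}{\sum_{v'\in\cG_n}\kappa(a(v'),b)f(\deg v')}.
\]
This process is denoted by $\mathscr P(\gamma,\pi,\kappa)$. We also call attributes \emph{types}.
\end{defn}

The following cases, including the endpoints $\gamma=0,1$, have been treated.
\begin{enumerate}[(a)]
\item For $K=1$, the local limit is due to Rudas, T\'oth and Valk\'o \cite{RTV}.
\item For $\gamma=1$, Jordan \cite{Jor} found the degree distribution. The local limit is the main theorem of \cite{ABBP}, which also covers $\gamma=0$.
\item For $K=2$, Ben-Hamou, Broutin and Cazaux \cite{BBC} proved that the degree distribution converges when $\gamma$ is below an implicit constant $\gamma_0$. In the symmetric case their result allows $\gamma_0=1/7$. They conjecture convergence for all $\gamma$.
\end{enumerate}

\subsection{Motivation for this work and analysis}
The guiding idea of \cite{ABBP} is \emph{resolvability}. One looks for a multi-type branching process with the same attachment rule as $\mathscr P$ and with limiting attribute frequencies $\pi$, and one expects the two models to have the same asymptotics. The sublinear regime is left there for future work. The natural conjecture is the following.
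\begin{quote}
\emph{For all $\gamma\in(0,1)$, $\pi$ and $\kappa$, the trees $\cG_n$ converge locally, almost surely, to the limit given by the resolving branching process.}
\end{quote}
We prove a large part of this statement and disprove it in general.
\begin{enumerate}[(a)]
\item \textbf{The candidate limit.} The resolving weights always exist and are unique (Proposition \ref{prop:resolve}). The trees converge to the associated limit with positive probability (Theorem \ref{thm:posprob}).
\item \textbf{Almost sure convergence.} The conjecture holds for all $\pi$ and $\kappa$ if $\gamma\le3/4$. It holds for all $\gamma$ and $\kappa$ if every attribute has probability at least $1/4$ (Theorem \ref{thm:conv}).
\item \textbf{Failure of convergence.} The conjecture is false for $\gamma$ near one (Theorem \ref{thm:osc}).
\end{enumerate}
When $\gamma=1$, the total weights of the $K$ attributes form a closed system with a Lyapunov function. When $\gamma<1$, the weight of an attribute depends on the whole history of the rate at which it has received edges. We work directly with the resulting equation with memory. Our positive results show that the memory is often harmless. The counterexample uses it to sustain an oscillation.

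\subsection{Organization of the paper}
Section \ref{sec:defs} contains the constructions and definitions. Sections \ref{sec:conv} and \ref{sec:osc} state the results, and Section \ref{sec:disc} discusses related work and open problems. The proofs occupy Sections \ref{sec:reduce}--\ref{sec:proof-osc}.

\section{Constructions and basic definitions}\label{sec:defs}

\subsection{The $\mathscr U$ model}
Let $\nu\in(0,\infty)^K$. Consider the continuous time branching process in which an individual of type $a$ with $k-1$ children bears a child of type $b$ at rate $\kappa(a,b)\nu(b)f(k)$. Write $\BP_{a;\nu}(r)$ for its family tree at time $r$, started from one individual of type $a$. Its jump chain is the model $\mathscr U(\gamma,\nu,\kappa)$ of \cite{ABBP}.

Let $(D(\ell))_{\ell\ge0}$ be the pure birth process with $D(0)=1$ and rates $f(k)$. Let $\tau$ be an independent exponential variable of mean one. Put
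\[
F(\ell)=\E f(D(\ell)),\qquad h(\phi)=\E F(\phi\tau)=\int_0^\infty e^{-r}F(\phi r)\,dr,\qquad q=\frac1{1-\gamma},\qquad p=q-1 .
\]
The functions $F$ and $h$ are increasing and at least one. Since $\frac{d}{d\ell}\E D(\ell)=F(\ell)$, we have $\phi h(\phi)=\E D(\phi\tau)-1$.

\subsection{Local weak convergence for trees}
The \emph{fringe} of a vertex $v$ is the marked tree formed by $v$ and its descendants. The \emph{extended fringe of depth $k$} is the fringe of the $k$-th ancestor of $v$, with $v$ distinguished. For a finite marked tree $\bt$ and $v\in\bt$, let $n(\bt,v)$ be the size of the orbit of $v$ under the automorphisms of $\bt$ that preserve the root and the marks.

Let $\varpi$ be a law on finite marked trees. We say that $\cG_n$ \emph{converges locally with fringe distribution $\varpi$} if, for each $k\ge0$, the empirical law of the extended fringes of depth $k$ converges in total variation to a probability law that gives $(\bt,v)$ the mass $\varpi(\bt)\,n(\bt,v)$. This is convergence in the extended fringe sense to Aldous's {\tt sin}-tree with fringe distribution $\varpi$; see \cite{Ald} and \cite[Section 2.2]{ABBP}.

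\subsection{Functionals of interest}
We use logarithmic time. For $n\le e^t<n+1$, let $\mu_t(a,k)$ be the proportion of vertices of $\cG_n$ with type $a$ and degree $k$. Put
\begin{equation}\label{eq:rates}
\begin{gathered}
W_t(a)=\sum_k f(k)\mu_t(a,k),\qquad Z_t(b)=\sum_a\kappa(a,b)W_t(a),\qquad \nu_t(b)=\frac{\pi_b}{Z_t(b)},\\
\phi_t(a)=\sum_b\kappa(a,b)\nu_t(b),\qquad \Lambda_a(s,t)=\int_s^t\phi_r(a)\,dr .
\end{gathered}
\end{equation}
A vertex $v$ then receives a child of type $b$ at the next step with probability $\kappa(a(v),b)\nu_t(b)f(\deg v)/n$. Since $1\le\sum_aW_t(a)\le2$, the quantities $\nu_t(b)$ and $\phi_t(a)$ lie between two positive constants that depend only on the model.

\section{Main results: convergence}\label{sec:conv}

\subsection{Resolvability}

\begin{prop}\label{prop:resolve}
There is a unique $\nu^*\in(0,\infty)^K$ such that, with $\phi^*(a)=\sum_b\kappa(a,b)\nu^*(b)$ and $W^*(a)=\pi_ah(\phi^*(a))$,
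\begin{equation}\label{eq:fixed}
\nu^*(b)\sum_a\kappa(a,b)W^*(a)=\pi_b,\qquad b\in[K].
\end{equation}
The matrix $\mathbf M_{ab}=\kappa(a,b)\nu^*(b)h(\phi^*(a))$ satisfies $\pi\mathbf M=\pi$, and
\begin{equation}\label{eq:mean}
\sum_a\pi_a\phi^*(a)h(\phi^*(a))=1 .
\end{equation}
\end{prop}

\begin{proof}
Let $H(\phi)=\int_0^\phi h$. This function is convex and $H(\phi)\ge\phi$. Hence
\[
\nu\mapsto\sum_a\pi_aH\Big(\sum_b\kappa(a,b)\nu(b)\Big)-\sum_b\pi_b\log\nu(b)
\]
is strictly convex on $(0,\infty)^K$ and tends to infinity at the boundary and at infinity. It has one critical point, and the critical point equation is \eqref{eq:fixed}. That equation says $\pi\mathbf M=\pi$. Summing it over $b$ gives \eqref{eq:mean}.
\end{proof}

\begin{rem}
The entry $\mathbf M_{ab}$ is the mean number of type $b$ children of the root of $\BP_{a;\nu^*}(\tau)$. So this branching process has Malthusian parameter one and stable type distribution $\pi$. By the limit theory for such processes \cite{JN}, this is resolvability as defined in \cite{ABBP}. The proofs below do not use this interpretation.
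\end{rem}

\subsection{Local weak convergence}
Let $\varpi^*$ be the law of $\BP_{A;\nu^*}(\tau)$, where $A\sim\pi$ and $\tau$ are independent of each other and of the branching.

\begin{theorem}[Almost sure local convergence]\label{thm:conv}
Suppose that at least one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\gamma\le3/4$;
\item $(2\gamma-1)\max_a\phi^*(a)\le1$;
\item $\min_a\pi_a\ge\min\{1/4,\ 3\sqrt{1-\gamma}\}$.
\end{enumerate}
Then, almost surely, $\cG_n$ converges locally with fringe distribution $\varpi^*$.
\end{theorem}

Conditions (a) and (c) place no restriction on $\kappa$. For fixed $\pi$, condition (c) holds for all $\gamma$ close enough to one. Reading off the degree of the root gives the following.

\begin{corollary}\label{cor:deg}
Under the hypotheses of Theorem \ref{thm:conv}, almost surely,
\[
\mu_t(a,k)\longrightarrow\frac{\pi_a}{1+\phi^*(a)k^\gamma}\prod_{j=1}^{k-1}\frac{\phi^*(a)j^\gamma}{1+\phi^*(a)j^\gamma}\qquad\text{for all }a,k .
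\]
\end{corollary}

\begin{rem}
For $K=2$, Definition \ref{def:P} is Model 2 of \cite{BBC} with parameters in $(0,1)$. Their convention for the seed is different, but this affects boundedly many vertices and makes no difference to the proof. For that model, Corollary \ref{cor:deg} proves their conjecture for all such parameters when $\gamma\le3/4$, and for all $\gamma$ when the smaller community has proportion at least $1/4$.
\end{rem}

The next result needs no hypothesis.

\begin{theorem}\label{thm:posprob}
For all $\gamma,\pi,\kappa$ and every initial tree, $\cG_n$ converges locally with fringe distribution $\varpi^*$ with positive probability.
\end{theorem}

\section{Main results: failure of convergence}\label{sec:osc}

\begin{theorem}[Persistent oscillations]\label{thm:osc}
There is $\gamma_1<1$ such that for every $\gamma\in(\gamma_1,1)$ there is a model $\mathscr P(\gamma,\pi,\kappa)$ with $K=9$, and a type $\sX$, with the following properties for every initial tree.
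\begin{enumerate}[\upshape(a)]
\item With positive probability, the proportion $\mu_t(\sX,1)$ of leaves of type $\sX$ does not converge.
\item The proportion $\mu_t(\sX,1)$ does not converge in probability to any random variable.
\end{enumerate}
In particular, the marked trees $\cG_n$ have no local weak limit in probability, deterministic or random.
\end{theorem}

\begin{rem}
The vector $\pi$ and the kernel $\kappa$ are strictly positive and are given explicitly in Section \ref{sec:model}. The constant $\gamma_1$ comes from a compactness argument, and we do not estimate it. By Theorem \ref{thm:posprob}, the same model converges with positive probability. So convergence obeys no zero--one law, and the counterexample cannot be detected by linearizing at the equilibrium.
\end{rem}

\section{Discussion}\label{sec:disc}

\subsection{Related work}
The closest works are \cite{ABBP} and \cite{BBC}. The form of the limit, and the use of evolution equations for fringe counts, come from \cite{ABBP}. The variational problem in Proposition \ref{prop:resolve} is modeled on Jordan's \cite{Jor}. For two types, \cite{BBC} reduces the problem to a nonlinear evolution equation by stochastic approximation \cite{Ben}, proves that the equilibrium is unique, and obtains convergence by coupling. Our reduction is in the same spirit, but the analysis of the equation is different. Haslegrave and Jordan \cite{HJ} found non-convergence in a model where a vertex takes its type from its neighbors. Here the types are independent, and it is the degrees that oscillate. Undirected PageRank in the linear model is studied in \cite{BHHL}.

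Three ideas come from other fields. The first term of our Lyapunov functional is of the Volterra type used for age-structured epidemics \cite{MMW}. The frequency argument for Theorem \ref{thm:posprob} is Popov's \cite{Pop}. The counterexample was guided by an analogy with proportionally fair bandwidth sharing \cite{KMT} under token bucket constraints \cite{Cru}, and by the use of fluid limits to exhibit unstable queueing networks \cite{RS}.

\subsection{Future work}
We do not determine the largest exponent up to which all models converge almost surely; our results place it in $[3/4,1)$. Nor do we know the smallest number of types that allows oscillation. In particular, the two-type conjecture of \cite{BBC} remains open when $\gamma>3/4$ and one type is rare. We have not treated larger out-degrees or infinite attribute spaces.

\subsection{Organization of the proofs}
Section \ref{sec:reduce} reduces everything to a deterministic integral equation. Section \ref{sec:proof-conv} proves Theorems \ref{thm:conv} and \ref{thm:posprob}. Section \ref{sec:proof-osc} proves Theorem \ref{thm:osc} and does not depend on Section \ref{sec:proof-conv}.

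\section{Proofs: Reduction to an integral equation}\label{sec:reduce}

\subsection{The birth process}
Write $\Delta\psi(k)=\psi(k+1)-\psi(k)$ and $g=f\Delta f$. The process $D$ is dominated by a Yule process, so Dynkin's formula applies to functions of polynomial growth. Thus
\begin{equation}\label{eq:dynkin}
F'(\ell)=\E g(D(\ell))>0,\qquad F''(\ell)=\E[(f\Delta g)(D(\ell))],\qquad \int_0^\infty\pr(D(\ell)=k)\,d\ell=\frac1{f(k)} .
\end{equation}

\begin{lemma}\label{lem:F}
We have $\E D(\ell)\le(1+\ell/q)^q$ and $F(\ell)\le(1+\ell/q)^p$. The derivatives $F'$ and $F''$ grow at most polynomially. If $\gamma\ge1/2$, then
\[
F(\ell)\ge(\gamma+\ell/q)^p\ge e^{-1}(1+\ell/p)^p .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $(\E D)'=F\le(\E D)^\gamma$. This gives the two upper bounds. Since $g(k)\le k$ and $|f\Delta g|(k)\le2k$, it also bounds $F'$ and $F''$. For the lower bound, note that
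\[
0\le\delta(k):=q^{-1}k^{-\gamma}-\big((k+1)^{1/q}-k^{1/q}\big)\le q^{-1}\big(k^{-\gamma}-(k+1)^{-\gamma}\big),
\]
so $\sum_k\delta(k)\le1/q$. We have $(\E D^{1/q})'=1/q-\E[f(D)\delta(D)]$. By \eqref{eq:dynkin}, $\E D(\ell)^{1/q}\ge1+\ell/q-1/q=\gamma+\ell/q$. If $\gamma\geq 1/2$ then $p\ge1$, and Jensen's inequality gives $F=\E(D^{1/q})^p\ge(\gamma+\ell/q)^p$. Finally $\gamma+\ell/q=\gamma(1+\ell/p)$ and $\gamma^p=(1+1/p)^{-p}\ge e^{-1}$.
\end{proof}

\subsection{Tracking the random rates}
The \emph{state} of a vertex will mean either its pair (type, degree) or the isomorphism class of its fringe. Let $\mu_t$ denote the empirical law of the states. In both cases, the state of an individual of $\BP_{a;\nu}$ is a Markov chain, with a generator $Q(\nu)$ that is linear in $\nu$. Each transition raises the size of the state (its degree, or its number of vertices) by one, and there are finitely many states of each size. We regard $\pi$ as a law on the states of size one.

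Fix $n_0$, put $t_0=\log n_0$, and choose a \emph{prehistory} $\nu^\circ\in\{0,\nu^*\}$. For $t<t_0$, redefine $\nu_t=\nu^\circ$, and define $\phi_t$ and $\Lambda_a$ accordingly. Let $\mathsf p_{s,t}$ be the transition function of the chain with generator $Q(\nu_t)$ at time $t$, for the realized path $(\nu_t)$. Put
\[
\hat\mu_t=\int_0^\infty e^{-r}\,\pi\mathsf p_{t-r,t}\,dr,\qquad
\hat W_t(a)=\sum_kf(k)\hat\mu_t(a,k)=\pi_a\int_0^\infty e^{-r}F(\Lambda_a(t-r,t))\,dr .
\]

\begin{lemma}\label{lem:track}
\begin{enumerate}[\upshape(a)]
\item Almost surely, $\mu_t(\xi)-\hat\mu_t(\xi)\to0$ for every state $\xi$, and $W_t-\hat W_t\to0$.
\item For either prehistory and every $\delta>0$, there are arbitrarily large $n_0$ for which, with positive probability, $|W_t(a)-\hat W_t(a)|\le\delta$ for all $a$ and all $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_t=\lfloor e^t\rfloor\mu_t$ be the vector of counts. When $t=\log n$, its next increment has conditional mean $\pi+n^{-1}N_tQ(\nu_t)$. Each coordinate changes by at most two, because the ancestors of a vertex have fringes of distinct sizes. Since $\log(1+1/n)=1/n+O(n^{-2})$,
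\[
N_t=N_{t_0}+\int_{t_0}^t\big(e^s\pi+N_sQ(\nu_s)\big)\,ds+\mathcal R_t .
\]
Up to an error $O(1+t-t_0)$, each $\mathcal R_t(\xi)$ is a martingale with bounded increments, evaluated at step $\lfloor e^t\rfloor$. Doob's inequality on dyadic blocks shows that $e^{-t}\mathcal R_t(\xi)\to0$ almost surely, and that
\[
\E\Big[\sup_{t\ge t_0}e^{-2t}\mathcal R_t(\xi)^2\Bigm|\cG_{n_0}\Big]\le C/n_0 .
\]
Here and in the rest of the proof, $C$ depends only on $\xi$ and the model.

The vector $e^t\hat\mu_t$ satisfies the same equation without $\mathcal R_t$. Put $E_t=N_t-e^t\hat\mu_t$ and $\tilde{\mathcal R}_t=E_{t_0}+\mathcal R_t$. Then $E_t(\xi)-\tilde{\mathcal R}_t(\xi)$ solves a scalar linear differential equation whose coefficient is nonpositive. Hence
\[
|E_t(\xi)|\le|\tilde{\mathcal R}_t(\xi)|+C\int_{t_0}^t\Big(|\tilde{\mathcal R}_s(\xi)|+\sum_{\xi'\to\xi}|E_s(\xi')|\Big)ds,
\]
where the sum is over the finitely many states from which $\xi$ is reached in one transition. By induction on the size, $e^{-t}E_t(\xi)\to0$, and
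\begin{equation}\label{eq:sup}
\sup_{t\ge t_0}e^{-t}|E_t(\xi)|\le C\max_{\xi'}\ \sup_{t\ge t_0}e^{-t}|\tilde{\mathcal R}_t(\xi')|,
\end{equation}
with $\xi'$ ranging over the states no larger than $\xi$. The mean degree is bounded under both $\mu_t$ and $\hat\mu_t$, the latter by Lemma \ref{lem:F}. So degrees above $k$ contribute $O(k^{\gamma-1})$ to $W_t$ and $\hat W_t$, uniformly in $t$ and $n_0$. This proves (a).

For (b), take the states to be pairs $(a,k)$. The law $\mu^\circ=\hat\mu_{t_0}$ is deterministic and does not depend on $n_0$. Its mean degree is at most two, by \eqref{eq:mean}. By \eqref{eq:sup} and the tail bound, it suffices to find trees of sizes tending to infinity, each reached with positive probability, whose empirical laws converge pointwise to $\mu^\circ$.

Every sequence of attachments has positive probability. For $k\le k_1$, take $\lfloor n\mu^\circ(a,k)\rfloor$ new vertices of type $a$ and intended degree $k$. Add them in decreasing order of $k$. Attach each to a new vertex that is still below its intended degree if there is one, and to the root otherwise. For $k_1\ge2$ we have $\sum_a\sum_{k\le k_1}(k-2)\mu^\circ(a,k)\le0$. So all but a bounded number of the new vertices reach their intended degree. Now let $n\to\infty$ and then $k_1\to\infty$.
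\end{proof}

\subsection{Entire solutions}
An \emph{entire solution} is a Lipschitz function $W:\bR\to[0,2]^K$ such that, with the notation \eqref{eq:rates},
\begin{equation}\label{eq:entire}
W_t(a)=\pi_a\int_0^\infty e^{-r}F(\Lambda_a(t-r,t))\,dr,\qquad t\in\bR,\ a\in[K].
\end{equation}
The constant $W^*$ is one. The random function $W_t$ moves by $O(1/n)$ at time $\log n$ and is constant in between. By the Arzel\`a--Ascoli theorem, Lemma \ref{lem:track}(a) and dominated convergence, the following holds almost surely. Every sequence $t_j\to\infty$ has a subsequence along which $W_{t_j+\cdot}$ converges locally uniformly to an entire solution. We call these limits the \emph{limit solutions} of the realization.

\begin{lemma}\label{lem:local}
Almost surely on the event that $W^*$ is the only limit solution, $\cG_n$ converges locally with fringe distribution $\varpi^*$.
\end{lemma}

\begin{proof}
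On this event $\nu_t\to\nu^*$. So $\hat\mu_t(\bt)\to\varpi^*(\bt)$ for every finite marked tree $\bt$, and $\mu_t(\bt)$ has the same limit. The proportion of vertices with extended fringe $(\bt,v)$ is $\mu_t(\bt)\,n(\bt,v)$, which tends to $\varpi^*(\bt)\,n(\bt,v)$. The sum of these limits over all classes $(\bt,v)$ of depth $k$ is the mean size of generation $k$ of $\BP_{A;\nu^*}(\tau)$. An individual born at time $r$ is present with probability $e^{-r}$, so this mean is $\pi\mathbf M^k\mathbf 1=1$. Scheff\'e's lemma gives convergence in total variation.
\end{proof}

\section{Proofs: Local weak convergence}\label{sec:proof-conv}

By Lemma \ref{lem:local}, Theorem \ref{thm:conv} follows if $W^*$ is the only entire solution. We will use Taylor's formula in the form
\begin{equation}\label{eq:g}
g(k)=\gamma k^{2\gamma-1}-\varrho(k),\qquad \varrho(k)=\gamma(1-\gamma)\int_0^1(1-s)\,k^\gamma(k+s)^{\gamma-2}\,ds\ge0 .
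\end{equation}

\subsection{Contraction for $\gamma\le1/2$}
We first show that $h(\phi)/\phi$ is strictly decreasing. The function $k^{2\gamma-1}$ is nonincreasing, and $D$ is stochastically increasing in its starting point. So for the process started from any $k$,
\[
\E_kf(D(\ell))-f(k)\le\int_0^\ell\E_1\big[\gamma D(s)^{2\gamma-1}\big]ds\le F(\ell)-1+\sum_j\frac{\varrho(j)}{f(j)} .
\]
The last sum is at most $\gamma$, since $\varrho(j)/f(j)=\gamma j^{\gamma-1}-\Delta f(j)\le\gamma(j^{\gamma-1}-(j+1)^{\gamma-1})$. The Markov property now gives $F(\ell_1+\ell_2)<F(\ell_1)+F(\ell_2)$. With $\tau'$ an independent copy of $\tau$,
\[
h(\phi)+\phi h'(\phi)=\frac{d}{d\phi}\E D(\phi\tau)=\int_0^\infty re^{-r}F(\phi r)\,dr=\E F(\phi\tau+\phi\tau')<2h(\phi),
\]
as claimed.

Given an entire solution, let $\rho\ge1$ be the least number such that $\phi_t(a)/\phi^*(a)\in[1/\rho,\rho]$ for all $t$ and $a$. By \eqref{eq:entire},
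\[
\pi_ah(\phi^*(a)/\rho)\le W_t(a)\le\pi_ah(\rho\phi^*(a)).
\]
If $\rho>1$, then $W_t(a)/W^*(a)\in[1/\rho',\rho']$ for some $\rho'<\rho$. By \eqref{eq:rates} the same holds for $\phi_t(a)/\phi^*(a)$, a contradiction. So $\rho=1$ and $W\equiv W^*$.

\subsection{A Lyapunov functional}
Define
\[
\mathcal C(\phi)=\int_0^\infty\big(\phi F''(r)-F'(r)\big)^+dr .
\]
By \eqref{eq:dynkin}, the integrand is at most $\E[f(D(r))\,(\phi\Delta g-\Delta f)^+(D(r))]$. Since $\Delta g\le(\Delta f)^2$ and $\Delta f\to0$, only finitely many values of $D(r)$ contribute. So the integrand decays exponentially, and
\begin{equation}\label{eq:Csum}
\mathcal C(\phi)\le\sum_k\big(\phi\Delta g(k)-\Delta f(k)\big)^+ .
\end{equation}

\begin{prop}\label{prop:lyap}
If $\mathcal C(\phi^*(a))<h(\phi^*(a))$ for every $a$, then $W^*$ is the only entire solution.
\end{prop}

\begin{proof}
Take an entire solution. Fix a type $a$ and drop it from the notation. For $r\ge0$, define $A_t(r)$ by $\Lambda(t-A_t(r),t)=r$, and put
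\[
\xi_t(r)=\frac r{\phi^*}-A_t(r),\qquad \omega(r)=F'(r)e^{-r/\phi^*},\qquad G(x)=e^x-1-x .
\]
By Fubini's theorem, \eqref{eq:entire} reads $W_t/\pi_a=1+\int_0^\infty F'(r)e^{-A_t(r)}dr$. Hence
\[
W_t-W^*=\pi_a\int_0^\infty\omega(r)\big(e^{\xi_t(r)}-1\big)dr .
\]
Differentiating the definition of $A_t$ gives $\partial_t\xi+\phi_t\partial_r\xi=\phi_t/\phi^*-1$, with $\xi_t(0)=0$. Let $E_t=\int_0^\infty\omega(r)G(\xi_t(r))\,dr$. An integration by parts gives
\begin{equation}\label{eq:Edot}
\dot E_t=\frac{(\phi_t-\phi^*)(W_t-W^*)}{\pi_a\phi^*}+\phi_t\int_0^\infty\omega'(r)G(\xi_t(r))\,dr .
\end{equation}
All integrands here decay exponentially, uniformly in $t$, because $A_t(r)/r$ lies between two positive constants.

To control the last term, use the clock $\ell=\Lambda(0,t)$ and put $v(\ell)=1-\phi^*/\phi_t\le1$. Then $\xi_t(r)=(\phi^*)^{-1}\int_{\ell-r}^\ell v$. Since $G(x)/x^2$ is increasing on $\bR$, we have $G(\lambda v)\le v^2G(\lambda)\le v^2e^\lambda$ for $\lambda\ge0$. Jensen's inequality, with $\lambda=r/\phi^*$, gives
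\[
e^{-r/\phi^*}G(\xi_t(r))\le\frac1r\int_{\ell-r}^\ell v(s)^2\,ds .
\]
Put $\rho=(F''-F'/\phi^*)^+$, so that $\omega'(r)\le\rho(r)e^{-r/\phi^*}$ and $\phi^*\int\rho=\mathcal C(\phi^*)$. Let
\[
\tilde E_t=\int_0^\infty\rho(r)\int_{\ell-r}^\ell\frac{s-\ell+r}{r}\,v(s)^2\,ds\,dr .
\]
Its derivative in $t$ is
\[
\phi_t\int_0^\infty\rho(r)\Big(v(\ell)^2-\frac1r\int_{\ell-r}^\ell v^2\Big)dr .
\]
We add this to \eqref{eq:Edot} and use $\phi_tv(\ell)^2=(\phi_t-\phi^*)^2/\phi_t$. The function $\mathcal E_t(a)=\pi_a\phi^*(E_t+\tilde E_t)$ then satisfies
\begin{equation}\label{eq:one-type}
\dot{\mathcal E}_t(a)\le(\phi_t-\phi^*)(W_t-W^*)+\pi_a\,\mathcal C(\phi^*)\,\frac{(\phi_t-\phi^*)^2}{\phi_t}.
\end{equation}

We now sum over the types. Let
\[
\mathcal D_t=\sum_b\pi_b\frac{(\nu_t(b)-\nu^*(b))^2}{\nu_t(b)\nu^*(b)} .
\]
By \eqref{eq:rates} and \eqref{eq:fixed},
\[
\sum_a(\phi_t(a)-\phi^*(a))(W_t(a)-W^*(a))=\sum_b(\nu_t(b)-\nu^*(b))\Big(\frac{\pi_b}{\nu_t(b)}-\frac{\pi_b}{\nu^*(b)}\Big)=-\mathcal D_t .
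\]
By the Cauchy--Schwarz inequality and \eqref{eq:fixed},
\[
\sum_aW^*(a)\frac{(\phi_t(a)-\phi^*(a))^2}{\phi_t(a)}\le\sum_{a,b}W^*(a)\kappa(a,b)\frac{(\nu_t(b)-\nu^*(b))^2}{\nu_t(b)}=\mathcal D_t .
\]
The hypothesis gives $\theta<1$ with $\pi_a\mathcal C(\phi^*(a))\le\theta W^*(a)$ for all $a$. So $\mathcal E_t=\sum_a\mathcal E_t(a)$ satisfies $\dot{\mathcal E}_t\le-(1-\theta)\mathcal D_t$.

The function $\mathcal E$ is nonnegative and bounded, so $\int_\bR\mathcal D_t\,dt<\infty$. As $\mathcal D$ is Lipschitz, $\nu_t\to\nu^*$ when $t\to-\infty$. By dominated convergence, $\mathcal E_t\to0$ when $t\to-\infty$. Since $\mathcal E$ is nonincreasing, it vanishes identically. Hence $\nu_t\equiv\nu^*$, and $W\equiv W^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}
We may assume $\gamma>1/2$, that is, $p>1$. We verify the hypothesis of Proposition \ref{prop:lyap}.

For each $s\in[0,1]$, the function $x\mapsto x^\gamma(x+s)^{\gamma-2}$ is unimodal on $[1,\infty)$ with values in $(0,1]$. So \eqref{eq:g} gives $\sum_k(-\Delta\varrho(k))^+\le\gamma(1-\gamma)/2$. Put
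\[
\psi(x)=\phi\gamma x^{2\gamma-1}-x^\gamma,\qquad y=(2\gamma-1)\phi=(p-1)\phi/q .
\]
On $(0,\infty)$, the function $\psi$ increases up to $x=y^q$, where it equals $y^p/(p-1)$, and then decreases. Since $\phi g-f=\psi-\phi\varrho$, the bound \eqref{eq:Csum} yields
\begin{equation}\label{eq:Cbound}
\mathcal C(\phi)\le\sup_{x\ge1}\psi(x)-\psi(1)+\frac{\phi\gamma(1-\gamma)}2 .
\end{equation}

\emph{Condition (b).} If $y\le1$, then \eqref{eq:Cbound} gives $\mathcal C(\phi)\le\phi/8$. Lemma \ref{lem:F} gives $F(\ell)\ge(1+\ell)/e$, so $h(\phi)\ge(1+\phi)/e>\mathcal C(\phi)$.

\emph{Condition (a).} It remains to treat $y>1$ and $1<p\le3$. We have $\gamma(1+\gamma)\ge2(2\gamma-1)$, so $y>1$ implies $\phi\gamma(1+\gamma)/2\ge1$. Thus \eqref{eq:Cbound} gives
\[
\mathcal C(\phi)\le\frac{y^p}{p-1}+1-\frac{\phi\gamma(1+\gamma)}2\le(p-1)^{p-1}(\phi/q)^p .
\]
Lemma \ref{lem:F} gives $h(\phi)>\Gamma(p+1)(\phi/q)^p$. So it suffices that $(p-1)^{p-1}\le\Gamma(p+1)$. For $p\le2$, the left side is at most one and the right side is at least one. For $2\le p\le3$, we use $\Gamma\ge2/3$ on $[1,2]$ to get
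\[
(p-1)^{p-1}\le(p-1)^2\le\tfrac23p(p-1)\le p(p-1)\Gamma(p-1)=\Gamma(p+1).
\]

\emph{Condition (c).} We may assume $q>4$. Put $x=1/(q-2)<1/2$ and $\phi=1/(2\gamma-1)=1+2x$. We will show that
\begin{equation}\label{eq:gbound}
\phi h(\phi)\ge\max\{4,\sqrt q/3\}.
\end{equation}
Condition (c) and \eqref{eq:mean} give $\phi^*(a)h(\phi^*(a))\le1/\pi_a\le\max\{4,\sqrt q/3\}$. So \eqref{eq:gbound} implies $\phi^*(a)\le\phi$, which is condition (b).

By Lemma \ref{lem:F} and $p\ge3q/4$,
\[
\phi h(\phi)\ge h(1)\ge e^{-1}\int_0^\infty e^{-r}(1+r/p)^pdr\ge e^{-1}\int_0^\infty e^{-r^2/2p}dr\ge\sqrt q/3 .
\]
For the other bound, let $h_s=\E D(\phi\tau)^s$, so that $h(\phi)=h_{1-1/q}$. For $s\in[0,1]$, concavity gives $(k+1)^s-k^s\ge(2^s-1)k^{s-1}$. Dynkin's formula then gives $h_s\ge1+\phi(2^s-1)h_{s-1/q}$. Iterating three times,
\[
h(\phi)\ge1+r_1+r_1r_2+r_1r_2r_3,\qquad r_i=\phi(2^{1-i/q}-1)\ge0 .
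\]
Since $2^{1-z}-1\ge1-1.4z$ for $z\ge0$, we have $r_i\ge1+(2-1.4i)x$. So $r_1\ge1$, $r_2\ge1-0.8x$ and $r_2r_3\ge1-3x$. Therefore $\phi h(\phi)\ge(1+2x)(4-3.8x)\ge4$. \qed

\subsection{Proof of Theorem \ref{thm:posprob}}
Work on the event of Lemma \ref{lem:track}(b) with prehistory $\nu^*$, and set $W_t=W^*$ for $t<t_0$. Put $x_t(a)=W_t(a)/W^*(a)-1$ and $m_t=\sup_{s\le t}|x_s|$. Expanding \eqref{eq:rates} gives
\[
\frac{\phi_t(a)}{\phi^*(a)}-1=-(\mathbf Ax_t)(a)+O(|x_t|^2),\qquad
\mathbf A_{aa'}=\frac{W^*(a')}{\phi^*(a)}\sum_b\frac{\nu^*(b)^2}{\pi_b}\kappa(a,b)\kappa(a',b).
\]
With $J_a=\phi^*(a)W^*(a)$, the matrix $(J_a\mathbf A_{aa'})$ is a Gram matrix, so it is symmetric and positive semidefinite. Expanding $F$ in the formula for $\hat W_t$ gives
\begin{equation}\label{eq:linear}
x_t+\int_0^\infty\mathcal K(s)\mathbf Ax_{t-s}\,ds=O(m_t^2+\delta),
\end{equation}
where $\mathcal K(s)$ is diagonal with integrable entries
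\[
\mathcal K_a(s)=\frac{\phi^*(a)}{h(\phi^*(a))}\int_s^\infty e^{-r}F'(\phi^*(a)r)\,dr .
\]
Entire solutions satisfy \eqref{eq:linear} with $\delta=0$.

Let $\hat{\mathcal K}$ be the Laplace transform. We claim that $\det(I+\hat{\mathcal K}(z)\mathbf A)\ne0$ when $\Re z\ge0$. Otherwise there is $v\ne0$ with $v=-\mathbf Aw$ and $w=\hat{\mathcal K}(z)v$. Then
\[
\Sigma:=\sum_aJ_a\hat{\mathcal K}_a(z)|v_a|^2=-\sum_{a,a'}J_a\mathbf A_{aa'}w_a\overline{w_{a'}}
\]
is real and nonpositive. For $z=0$ this is impossible, since $\hat{\mathcal K}_a(0)>0$. For $z\ne0$, the number $z\hat{\mathcal K}_a(z)$ is a positive multiple of $\int_0^\infty e^{-r}F'(\phi^*(a)r)(1-e^{-zr})\,dr$, which has positive real part. So $\Re(z\Sigma)>0$, which is again impossible.

The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that an integrable matrix kernel $k$ on $[0,\infty)$ has an integrable resolvent if $\det(I+\hat k(z))\ne0$ for $\Re z\ge0$. Convolving \eqref{eq:linear} with the resolvent gives $m_t\le C(m_t^2+\delta)$, with $C$ independent of $\delta$ and $n_0$. In particular, $m_t\le1/(2C)$ implies $m_t\le2C\delta$. Now $m_{t_0}=O(\delta)$, and $m_t$ changes only by jumps of size $O(1/n_0)$. So if $\delta$ is small and $n_0$ is large, then $m_t\le1/(2C)$ for all $t$.

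Every limit solution therefore has $m:=\sup_t|x_t|\le1/(2C)$ and $m\le Cm^2$. Hence $m=0$, and Lemma \ref{lem:local} applies. \qed

\section{Proofs: Oscillations}\label{sec:proof-osc}

Here is an outline. Four very rare types, called \emph{gates}, receive edges at rates close to one. The logarithm of the weight of a gate behaves like the level of a reservoir. It is filled by three other types, called \emph{streams}, and drained at a constant rate. A full gate is heavy enough to slow the streams that pass through it, by raising their normalizers $Z_t$. As $\gamma\to1$, the levels converge to a fluid system. Sublinearity survives in a single term, which makes the gate $\sH$ drain more slowly just after it has been emptied. We show that in this system, filling the gate $\sX$ starts a chain of events that empties it again.

\subsection{The model}\label{sec:model}
The nine types are the gates $\sS,\sX,\sP,\sH$, the streams $1,2,3$, and two auxiliary types $\sB,\sI$. The letters $x$ and $y$ denote a gate and a stream. Put
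\[
\sigma=10^{-16},\qquad\beta=10^5\sigma,\qquad R=10^4\sigma,\qquad T=q^{2/3},
\]
and define the following constants.
\[
\begin{array}{c|cccc}
x&(n_{x1},n_{x2},n_{x3})&d_x&c_x&\eta_x\\\hline
\sS&(1,\,1,\,0)&2&\sigma&q^{-1/6}\\
\sX&(1+\beta,\,1-\beta,\,0)&2-4\beta^2&6\sigma&q^{-1/6}\\
\sP&(0,\,1,\,0)&1+\sigma&2000\sigma&q^{-1/6}\\
\sH&(1,\,0,\,1)&1-10\sigma&900\sigma&q^{-1/3}/\sigma
\end{array}
\]
We say that $x$ is \emph{on} the stream $y$ if $n_{xy}>0$. The type probabilities are
\[
\pi_1=\pi_2=e^{-q},\qquad\pi_3=e^{-q-\sigma\eta_\sH T},\qquad\pi_x=e^{-q-c_x\eta_xT},\qquad\pi_\sB=1/q,
\]
and $\sI$ has the remaining mass. The kernel is $\kappa=\kappa_0+e^{-q^2}$, entry by entry, where
\[
\begin{gathered}
\kappa_0(x,y)=\eta_xn_{xy},\qquad\kappa_0(x,\sB)=1-\eta_xd_x,\qquad\kappa_0(\sI,\sB)=1/q,\qquad\kappa_0(\sI,3)=\pi_3/R,\\
\kappa_0(\sB,b)=1\quad\text{for }b\in\{\sI,\sS,\sX,\sP,\sH\},
\end{gathered}
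\]
and all other entries of $\kappa_0$ are zero. For large $q$, both $\pi$ and $\kappa$ are strictly positive.

\subsection{The fluid system}

\begin{defn}\label{def:fluid}
A \emph{fluid solution} consists of Lipschitz functions $V_x:[-90,\infty)\to[0,c_x]$ and bounded measurable functions $u_y\ge0$ that satisfy the conditions below. We write $\dot L_x=\sum_yn_{xy}u_y-d_x$ and $L_x(r,s)=\int_r^s\dot L_x$, and we call $x$ \emph{full} when $V_x=c_x$.
\begin{enumerate}[(F1)]
\item For $x\ne\sH$ and $r\le s$, we have $V_x(s)-V_x(r)\ge L_x(r,s)$, with equality if $V_x>0$ on $[r,s]$.
\item For $s\ge0$,
\[
V_\sH(s)=\max_{-90\le r\le s}\big\{L_\sH(r,s)-\sigma(s-r)^2/2\big\},
\]
and the maximum is attained at some $r\ge s-85$.
\item At all times, each of the streams $1$ and $2$ has a full gate on it.
\item Almost everywhere:
\begin{enumerate}[(a)]
\item if $\sP$ is not full, then $u_1\le u_2$;
\item if neither $\sP$ nor $\sS$ is full, then $(1+\beta)u_1\le(1-\beta)u_2$;
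\item if $\sH$ is not full, then $(1+\beta)u_1\ge(1-\beta)u_2$;
\item if neither $\sH$ nor $\sX$ is full, then $u_1\ge u_2$.
\end{enumerate}
\item Almost everywhere $u_3\le R$, with $u_3=R$ if $V_\sH<899\sigma$ and $u_3=0$ if $V_\sH>899\sigma$.
\item $V_\sX(s)\le V_\sX(r)+2\sigma$ whenever $0\le s-r\le10^4$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:fluid}
If a fluid solution has $V_\sX(0)\le2\sigma$, then there are times $10^4<s'<s''\le2\cdot10^6$ with $V_\sX(s')=6\sigma$ and $V_\sX(s'')=0$.
\end{prop}

\begin{proof}
Statements about $u_y$ and about derivatives are meant almost everywhere. A Lipschitz function has derivative zero almost everywhere on each level set. So by (F1), $\dot L_x=0$ when a gate $x\ne\sH$ is full. For $s\ge0$, choose a maximizer $r$ in (F2) with $\alpha(s):=s-r\le85$. Comparing $V_\sH$ near $s$ with the expression in (F2) for this fixed $r$ gives
\begin{equation}\label{eq:envelope}
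\dot V_\sH\ge\dot L_\sH-\sigma\alpha,\qquad\text{with equality if }V_\sH>0 .
\end{equation}
We record two further facts.
\begin{enumerate}[(i)]
\item \emph{If $\sS$ or $\sX$ is full, then $u_1\le1$.} If $\sP$ is full then $u_2=1+\sigma$, and otherwise $u_2\ge u_1$ by (F4a). So $u_1>1$ forces $u_2>1$, and then $\dot L_\sS$ and $\dot L_\sX$ are both positive.
\item \emph{If neither $\sX$ nor $\sH$ is full, then $u_1=u_2=1$.} By (F3), $\sS$ is full, so $u_1+u_2=2$. Now use (i) and (F4d).
\end{enumerate}

\emph{Step 1: the system settles while $\sX$ refills.} Let $s_1\le\infty$ be the first nonnegative time at which $\sX$ is full. By (F6), $s_1>10^4$. On $[0,s_1)$, whenever $V_\sH<899\sigma$, fact (ii) together with (F5) and \eqref{eq:envelope} gives $\dot V_\sH\ge R-75\sigma$. Hence $V_\sH\ge899\sigma$ on $[1,s_1)$.

Let $s\in[86,s_1)$, $r=s-\alpha(s)\ge1$ and $r'=r-\alpha(r)$. Using $r'$ in (F2) at time $s$ gives
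\[
V_\sH(s)\ge V_\sH(s)+V_\sH(r)-\sigma\alpha(s)\alpha(r).
\]
So $\alpha(s)\ge899/85>10.5$. This has two consequences on $[86,s_1)$.
\begin{itemize}
\item If $899\sigma<V_\sH<900\sigma$, then $u_1=1$ and $u_3=0$. So $\dot V_\sH=(10-\alpha)\sigma<-\sigma/2$. In particular, $V_\sH$ is nonincreasing on $[86,s_1)$.
\item If $\sH$ is full, then \eqref{eq:envelope} gives $u_1=1+(\alpha-10)\sigma>1$. By (i) and (F3), $\sP$ is then full, so $\dot V_\sS\ge\dot L_\sS\ge\sigma$. As $c_\sS=\sigma$, this can last for at most one unit of time.
\end{itemize}
Therefore $V_\sH=899\sigma$ on $[89,s_1)$, and $u_1=u_2=1$ there. On this interval, $V_\sP$ falls at rate $\sigma$ until it vanishes, which happens by time $2089$. Also $\dot V_\sX\ge4\beta^2$, so $s_1\le89+1.5\cdot10^6$. At time $s_1$, the gate $\sX$ is full, $V_\sP=0$ and $V_\sH=899\sigma$.

\emph{Step 2: $\sP$ fills and $\sH$ empties.} Let $s_2\le\infty$ be the first time after $s_1$ at which $\sP$ or $\sH$ is full. On $[s_1,s_2)$, fact (ii) shows that $\dot V_\sX>0$ whenever $\sX$ is not full. So $\sX$ stays full, and
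\[
(1+\beta)u_1+(1-\beta)u_2=2-4\beta^2 .
\]
If $\sS$ were full as well, we would have $u_1+u_2=2$ and $u_2-u_1=4\beta$, contrary to (F4c). So (F4b) and (F4c) give $(1+\beta)u_1=(1-\beta)u_2=1-2\beta^2$. Consequently
\[
0.8\beta\le\dot L_\sP\le1.1\beta,\qquad\dot L_\sH\le-0.9\beta+R+10\sigma\le-0.79\beta .
\]
By \eqref{eq:envelope}, $V_\sH$ falls at rate at least $0.79\beta$ until it vanishes. So it is $\sP$ that is full at time $s_2$, and $2000\sigma/(1.1\beta)\le s_2-s_1\le1$. Since $0.79\cdot2000/1.1>899$, we have $V_\sH(s_2)=0$.

\emph{Step 3: $\sX$ empties.} While $\sH$ is not full, (F3) and (i) give $u_1\le1$, so $\dot V_\sH\le R+10\sigma=10010\sigma$. Hence $V_\sH<899\sigma$ on $[s_2,s_2+0.0898]$. By (F5), $\int_{s_2}^{s_2+1}u_3\ge898\sigma$. By (F2), $L_\sH(s_2,s_2+1)\le900.5\sigma$. Therefore
\[
\int_{s_2}^{s_2+1}(u_1-1)\le(900.5-898-10)\sigma=-7.5\sigma .
\]
Since $\sP$ is full at $s_2$, (F1) gives $L_\sP(s_2,s_2+1)\le0$, that is, $\int_{s_2}^{s_2+1}(u_2-1)\le\sigma$. Combining the two bounds,
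\[
L_\sX(s_2,s_2+1)\le-7.5(1+\beta)\sigma+(1-\beta)\sigma+4\beta^2<-6\sigma .
\]
By (F1), $V_\sX$ vanishes at some $s''\in[s_2,s_2+1]$. Take $s'=s_1$.
\end{proof}

\subsection{Convergence to the fluid system}
Let $\Omega_q$ be the event of Lemma \ref{lem:track}(b) for the model above, with prehistory $0$ and $\delta=e^{-2q}$. It has positive probability. We use the time $s\ge0$ defined by $t=t_0+Ts$, and dots denote derivatives in $s$. In this subsection, $O(\cdot)$ and $o(1)$ refer to $q\to\infty$. They are uniform in time and over $\Omega_q$.

On $\Omega_q$, define
\[
u_y=\nu_t(y),\qquad w_x=e^q\eta_xW_t(x),\qquad\dot L_x=\frac{\phi_t(x)-1}{\eta_x},\qquad L_x(r,s)=\int_r^s\dot L_x .
\]
Put $\ell_x(r,s)=\Lambda_x(t_0+Tr,t_0+Ts)=T(s-r)+\eta_xTL_x(r,s)$, and define the level of the gate $x$ by
\begin{equation}\label{eq:V}
V_x(s)=\frac1{\eta_xT}\max_{0\le r\le s}\Big\{p\log\Big(1+\frac{\ell_x(r,s)}q\Big)-T(s-r)\Big\}.
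\end{equation}
This function is nonnegative and Lipschitz, and $V_x(0)=0$.

\begin{prop}\label{prop:limit}
For large $q$ we have $V_\sX(100)\le2\sigma$ on $\Omega_q$, and
\begin{equation}\label{eq:wV}
\big|\log w_x-m_x\big|\le4\log q,\qquad\text{where }m_x=\eta_xT(V_x-c_x).
\end{equation}
Moreover, take any $q_j\to\infty$, any realizations in $\Omega_{q_j}$, and any $s_j\ge100$. Along a subsequence, the functions $V_x(s_j+\cdot)$ and $\int_{s_j}^{s_j+\cdot}u_y$ converge locally uniformly on $[-90,\infty)$ to the corresponding functions of a fluid solution.
\end{prop}

\begin{proof}
\emph{Step 1: the rates.} Since $\hat W_t(a)\ge\pi_a\ge2e^{-2q}$, we have $W_t(a)/\hat W_t(a)\in[1/2,2]$. Each column $b$ of $\kappa_0$ has an entry with $\kappa_0(a,b)\pi_a\ge2e^{-2q}$. Hence $\sum_b\nu_t(b)\le e^{2q}$ and $\phi_t(a)\le2e^{2q}$. In particular, the term $e^{-q^2}$ in $\kappa$ contributes $O(e^{-q})$ to each $\phi_t(a)$.

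We have $W_t(\sI)\ge1-2/q$, $\nu_t(\sB)\le1/W_t(\sI)$ and $\nu_t(3)\le R/W_t(\sI)$. So $\phi_t(\sI)\le2/q$. As $F(\ell)\le e^\ell$, it follows that $W_t(\sI)=1+O(1/q)$. The definition of $\kappa$ now gives
\begin{equation}\label{eq:u}
\begin{gathered}
\frac1{u_1}=w_\sS+(1+\beta)w_\sX+w_\sH+w_0,\qquad\frac1{u_2}=w_\sS+(1-\beta)w_\sX+w_\sP+w_0,\\
\frac1{u_3}=\frac1R+e^{\sigma\eta_\sH T}w_\sH+o(1),
\end{gathered}
\end{equation}
with $0\le w_0\le2e^{q-q^2}$. It also gives
\begin{align*}
\phi_t(x)&=(1-\eta_xd_x)\nu_t(\sB)+\eta_x\sum_yn_{xy}u_y+O(e^{-q}),\\
1/\nu_t(\sB)&=W_t(\sI)+q\sum_{x'}(1-\eta_{x'}d_{x'})W_t(x')+O(e^{-q}).
\end{align*}
Therefore
\begin{equation}\label{eq:Ldot}
\dot L_x\le\sum_yn_{xy}u_y-d_x+o(1),
\end{equation}
with equality as long as every gate has $W_t(x')\le q^{-2}$.

\emph{Step 2: weights and levels.} Put $\Xi=\eta_xTV_x(s)$ and consider $\hat W_t(x)/\pi_x=\int_0^\infty e^{-r}F(\Lambda_x(t-r,t))\,dr$. By Lemma \ref{lem:F}, and because the rates vanish before $t_0$, the integrand is at most $e^\Xi$. It is at least $e^{\Xi-2}$ on the unit interval that starts at the lag given by a maximizer in \eqref{eq:V}. For $r\ge q^3$ it is at most $e^{-r/2}$, since $\phi_t(x)\le2e^{2q}$. So the integral lies in $[e^{\Xi-2},(q^3+2)e^\Xi]$. This proves \eqref{eq:wV}.

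Let $r$ be a maximizer in \eqref{eq:V}, and put $\ell=\ell_x(r,s)$ and $\vartheta=(1+\ell)/(q+\ell)$. As for \eqref{eq:envelope}, for almost every $s$,
\begin{equation}\label{eq:Vdot}
\dot V_x\ge(1-\vartheta)\dot L_x-\frac\vartheta{\eta_x},\qquad\text{with equality if }V_x>0 .
\end{equation}
The right side equals $\dot L_x-\vartheta\phi_t(x)/\eta_x$. So $\dot V_x\le\dot L_x$ when $V_x>0$.

\emph{Step 3: upper bounds.} If $m_x\ge5\log q$, then $w_x\ge q$. By \eqref{eq:u}, $u_y\le2/q$ for each stream $y$ that $x$ is on. Then \eqref{eq:Ldot} gives $\dot V_x<0$. Hence
\[
m_x\le5\log q\quad\text{at all times}.
\]
It follows that $V_x\le c_x+o(1)$ and $W_t(x)\le q^{10}e^{-q}$. So equality always holds in \eqref{eq:Ldot}.

Next we bound $\ell$. Split $[r,s]$ into two intervals that each carry $\ell/2$, and apply the bound on $m_x$ to both. Subtracting the nonnegative maximum in \eqref{eq:V} gives
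\[
p\log\frac{(1+\ell/2q)^2}{1+\ell/q}\le2c_x\eta_xT+10\log q .
\]
The left side increases with $\ell$, and equals $(1+o(1))\ell^2/4q$ when $\ell=o(q)$. For $x\ne\sH$ this gives $\ell=O(q^{3/4})$. For $x=\sH$ it gives $\ell^2\le(7200+o(1))T^2$, so $\ell\le85T$. Since $T(s-r)\le p\log(1+\ell/q)\le\ell$, we obtain
\begin{equation}\label{eq:theta}
\vartheta=o(1);\qquad\frac\vartheta{\eta_x}=o(1)\ \text{ if }x\ne\sH;\qquad\frac\vartheta{\eta_\sH}\le86\sigma\ \text{ and }\ s-r\le85\ \text{ if }x=\sH .
\end{equation}

Now let $0\le r\le s\le r+10^4$. Integrating \eqref{eq:Vdot}, and using \eqref{eq:theta} and $\dot L_x\ge-3$, we get
\[
L_\sS(r,s)\le\sigma+o(1),\qquad L_\sH(r,s)\le10^6\sigma .
\]
Also $\dot L_\sX=(1-\beta)\dot L_\sS+2\beta(u_1-1)+4\beta^2+o(1)$ and $u_1-1\le\dot L_\sH+o(1)$. Hence
\[
L_\sX(r,s)\le\sigma+2\cdot10^6\beta\sigma+4\cdot10^4\beta^2+o(1)\le2\sigma .
\]
Since $\dot V_\sX\le\dot L_\sX$ when $V_\sX>0$, this proves (F6) at finite $q$. In particular $V_\sX(100)\le2\sigma$.

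\emph{Step 4: lower bounds and compactness.} Let $y\in\{1,2\}$. By \eqref{eq:Vdot} and \eqref{eq:theta}, each gate $x$ on $y$ satisfies
\begin{equation}\label{eq:push}
\dot V_x\ge u_y/4-3 .
\end{equation}
Let $\bar m_y$ be the largest $m_x$ among these gates. If $\bar m_y\le-5\log q$, then \eqref{eq:wV} and \eqref{eq:u} give $u_y\ge q/4$. All their levels then increase at rate at least $q/20$. So $\bar m_y$ reaches $-5\log q$ before time $1$ and never falls below it again. Consequently, at each time $s\ge1$,
\begin{equation}\label{eq:blocked}
u_y\le q^{10},\qquad\text{and some gate $x$ on $y$ has }V_x(s)\ge c_x-o(1).
\end{equation}
Apply \eqref{eq:push} to that gate. As $V_x\le c_x+o(1)$, we get $\int_s^{s'}u_y\le12(s'-s)+o(1)$ for $1\le s\le s'$. Also $u_3\le R+o(1)$, and $|\dot V_x|\le|\dot L_x|+1$. The Arzel\`a--Ascoli theorem now gives a subsequence with Lipschitz limits.

\emph{Step 5: the limit is a fluid solution.} Property (F1) follows by integrating \eqref{eq:Vdot} and using \eqref{eq:theta}. Property (F3) follows from \eqref{eq:blocked}, and (F6) was proved in Step 3.

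For (F2), let $1\le r\le s$ with $s-r$ bounded. Then $L_\sH(r,s)$ is bounded, so $\ell:=\ell_\sH(r,s)=T(s-r+o(1))$. Hence
\[
\frac{p\log(1+\ell/q)-T(s-r)}{\eta_\sH T}=L_\sH(r,s)-\frac{\ell^2}{2q\eta_\sH T}+o(1)=L_\sH(r,s)-\frac{\sigma(s-r)^2}2+o(1).
\]
By \eqref{eq:theta}, the maximizer in \eqref{eq:V} has $s-r\le85$. This gives (F2).

For (F4), multiply the first two identities in \eqref{eq:u} by $u_1u_2\le q^{20}$ and take linear combinations:
\begin{align*}
u_1-u_2&\le q^{20}w_\sP,&(1+\beta)u_1-(1-\beta)u_2&\le2q^{20}(w_\sS+w_\sP+w_0),\\
u_2-u_1&\le q^{20}(w_\sX+w_\sH),&(1-\beta)u_2-(1+\beta)u_1&\le q^{20}w_\sH .
\end{align*}
On a compact interval where a gate $x$ is not full in the limit, \eqref{eq:wV} gives $w_x\le\exp(-cq^{1/3})$ for some $c>0$. So the relevant right side tends to zero uniformly, and the inequality passes to the limit after integration.

Finally, $e^{\sigma\eta_\sH T}w_\sH=\exp\big(\eta_\sH T(V_\sH-899\sigma)+O(\log q)\big)$. So (F5) follows from the third identity in \eqref{eq:u}.
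\end{proof}

\subsection{Proof of Theorem \ref{thm:osc}}
We claim that for all large $q$ the following holds on $\Omega_q$. Whenever $s\ge100$ and $V_\sX(s)\le2\sigma$, there are times $s+10^4<s'<s''\le s+2\cdot10^6$ with $V_\sX(s')\ge5\sigma$ and $V_\sX(s'')\le2\sigma$. Indeed, if this failed along a sequence $q_j\to\infty$, Proposition \ref{prop:limit} would produce a fluid solution that contradicts Proposition \ref{prop:fluid}.

Fix a large $q$; this defines $\gamma_1$. Start from $V_\sX(100)\le2\sigma$ and iterate the claim. On $\Omega_q$, every interval of length $4\cdot10^6$ in $[100,\infty)$ then contains a time with $V_\sX\ge5\sigma$ and a time with $V_\sX\le2\sigma$. By \eqref{eq:wV}, at such times
\[
w_\sX\ge q^{-4}e^{-\sigma\sqrt q}\qquad\text{and}\qquad w_\sX\le q^4e^{-4\sigma\sqrt q},
\]
respectively. For large $q$, the first bound exceeds the second. So on $\Omega_q$, no limit solution has $W_t(\sX)$ constant.

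By Lemma \ref{lem:track}(a), along a sequence that defines a limit solution, the shifts of $\mu_t(\sX,1)$ converge to
\[
\lambda_t=\pi_\sX\int_0^\infty e^{-r-\Lambda_\sX(t-r,t)}\,dr,\qquad\text{which satisfies}\qquad\frac{d\lambda_t}{dt}=\pi_\sX-(1+\phi_t(\sX))\lambda_t .
\]
If $\lambda_t$ were constant, then $\phi_t(\sX)$ would be constant, and so would $W_t(\sX)$ by \eqref{eq:entire}. Hence, almost surely on $\Omega_q$, no limit solution has $\lambda_t$ constant. This proves (a).

Suppose that $\mu_t(\sX,1)$ converged in probability to a random variable $\lambda_\infty$. This function moves by $O(1/n)$ at time $\log n$ and is constant in between. So we could choose deterministic $t_j\to\infty$ with $\sup_{|r|\le j}|\mu_{t_j+r}(\sX,1)-\lambda_\infty|\to0$ almost surely. A limit solution along $(t_j)$ would then have $\lambda_t$ constant, which is impossible on $\Omega_q$. This proves (b). The last assertion of the theorem follows, because being a leaf of type $\sX$ is a local property. \qed

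\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1 (1991), 228--266.

\bibitem{ABBP} N. Antunes, S. Banerjee, S. Bhamidi and V. Pipiras. Attribute network models, stochastic approximation, and network sampling. arXiv:2304.08565.

\bibitem{Ben} M. Bena\"im. Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, Springer (1999), 1--68.

\bibitem{BBC} A. Ben-Hamou, N. Broutin and C. Cazaux. Sublinear multi-type preferential attachment. arXiv:2611.06904 (2026).

\bibitem{BHHL} C. Borgs, F. Henning, R. van der Hofstad and N. Litvak. Power-law hypothesis and (un)fairness of PageRank on undirected multi-type PAMs. arXiv:2606.19583 (2026).

\bibitem{Cru} R. L. Cruz. A calculus for network delay, I: Network elements in isolation. \emph{IEEE Trans. Inform. Theory} 37 (1991), 114--131.

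\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{HJ} J. Haslegrave and J. Jordan. Non-convergence of proportions of types in a preferential attachment graph with three co-existing types. \emph{Electron. Commun. Probab.} 23 (2018). arXiv:1805.10071.

\bibitem{JN} P. Jagers and O. Nerman. The asymptotic composition of supercritical, multi-type branching populations. \emph{S\'eminaire de Probabilit\'es XXX}, Lecture Notes in Math. 1626, Springer (1996), 40--54.

\bibitem{Jor} J. Jordan. Geometric preferential attachment in non-uniform metric spaces. \emph{Electron. J. Probab.} 18 (2013). arXiv:1208.4938.

\bibitem{Kar} F. Karimi, M. G\'enois, C. Wagner, P. Singer and M. Strohmaier. Homophily influences ranking of minorities in social networks. \emph{Sci. Rep.} 8 (2018), 11077.

\bibitem{KMT} F. P. Kelly, A. K. Maulloo and D. K. H. Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. \emph{J. Oper. Res. Soc.} 49 (1998), 237--252.

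\bibitem{MMW} P. Magal, C. C. McCluskey and G. F. Webb. Lyapunov functional and global asymptotic stability for an infection-age model. \emph{Appl. Anal.} 89 (2010), 1109--1140.

\bibitem{Pop} V. M. Popov. Absolute stability of nonlinear systems of automatic control. \emph{Automat. Remote Control} 22 (1962), 857--875.

\bibitem{RTV} A. Rudas, B. T\'oth and B. Valk\'o. Random trees and general branching processes. \emph{Random Structures Algorithms} 31 (2007), 186--202.

\bibitem{RS} A. N. Rybko and A. L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. \emph{Probl. Inf. Transm.} 28 (1992), 199--220.

\end{thebibliography}

\end{document}
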